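\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lpr}{\underline{P}}
\newcommand{\upr}{\overline{P}}
\newcommand{\st}[1]{\mathsf{#1}}
\newcommand{\set}[2]{\{#1\colon #2\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ext}{ext}

\begin{document}
\title[Imprecise Markov chains under epistemic independence]{Imprecise Markov chains under epistemic independence: One extra variable makes inference undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an imprecise Markov chain, the lower prevision of a function of the state at time $N$ is found by $N$ steps of backwards recursion. We show that no comparable method exists once the function also depends on a single finite-valued variable that is epistemically independent of the chain. For one fixed chain, deciding whether a lower probability is zero is EXPTIME-complete when $N$ is written in unary, 2-EXPTIME-complete when it is written in binary, and undecidable in the limit. We deduce that trees and forests are the only graph shapes on which credal nets under epistemic irrelevance admit efficient exact inference. We also show that updating on polytrees with bounded state spaces is PSPACE-hard to approximate, which answers a question of Mau\'a, de Campos, Benavoli and Antonucci. Finally, we exhibit a lower probability for two independent chains that is always zero or one, and that no algorithm can compute.
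\end{abstract}

\maketitle

\section{Introduction}
Walley's behavioural theory \cite{walley1991} lets a subject specify local assessments and then derives their global consequences by natural extension. De Cooman and Hermans \cite{dch2008} showed that when the assessments are attached to the situations of an event tree, natural extension agrees with game-theoretic pricing and can be carried out by backwards recursion. They regarded complexity as the main obstacle to the use of imprecise probabilities. Their showcase was a linear-time calculation for imprecise Markov chains, and they suggested that similar gains might be had for credal nets.

For tree-shaped nets this turned out to be right. De Cooman, Hermans, Antonucci and Zaffalon \cite{dchaz2010} gave an efficient updating algorithm under epistemic irrelevance, although the corresponding problem under strong independence is NP-hard \cite{maua2014}. De Bock \cite{debock2017} extended the recursive methods to various inferences in other graphs, and hitting probabilities of imprecise Markov chains were characterised in \cite{krak2019}. De Cooman and Miranda \cite{dcm2012} surmised that strong products are harder to compute with than their epistemic counterparts.

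How far can this programme be taken? The general method for epistemic nets is a linear programme of exponential size \cite{cozman2000,debock2017}. The best published lower bounds we know of are due to Mau\'a, de Campos, Benavoli and Antonucci \cite{maua2013,maua2014}: NP-hardness for polytrees, and $\mathrm{NP}^{\mathrm{PP}}$-hardness in general. They come from nets in which the epistemic and strong models give the same answer, so they do not measure the cost of epistemic independence itself. Those authors also leave open whether the approximation scheme that exists under strong independence, for bounded treewidth and bounded state spaces \cite{maua2012}, has an epistemic analogue.

We study the smallest step beyond a chain. Take an imprecise Markov chain $X_0,X_1,\dots$ and one more variable $Y$, with finitely many values, and assess that neither the chain nor $Y$ is relevant to the other. Our main result, in Section~\ref{sec:universal}, is that this model simulates arbitrary computations, and does so exponentially fast: $2^n$ steps of a computation fit in $O(n)$ steps of a fixed chain. Exact inference therefore admits no polynomial-time algorithm, and this conclusion needs no unproved complexity assumption. Moreover, \emph{it is undecidable whether the lower probability that the chain ever reaches $Y$ is zero}. Under strong independence, these same inferences reduce to ordinary calculations for the chain alone.

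Why does this matter beyond Markov chains? A chain and an independent variable arise whenever two lines of influence meet in a graphical model. In Section~\ref{sec:nets} we use this to determine exactly which graph shapes allow efficient inference, and to settle the approximation question. In Section~\ref{sec:two} we show that for two independent chains even the crudest approximation can be uncomputable.

The argument has two parts. In Section~\ref{sec:sets} we find a backwards recursion that does survive. It acts on convex sets rather than numbers, and it can compose convex relations. In Section~\ref{sec:machines} we encode a computation in a convex relation, in such a way that taking mixtures creates no false computations. Several ingredients are borrowed. Describing a joint model by a splitting of posteriors goes back to Aumann and Maschler \cite{aumann1995}; see \cite{babichenko2020} for splittings with constrained posteriors. Machines were simulated by piecewise affine maps in \cite{koiran1994,siegelmann1995}, and repeated squaring of a transition relation is Savitch's device \cite{savitch1970}. Iterated piecewise linear maps also underlie the EXPTIME-hardness of value iteration with a binary horizon \cite{balaji2019}. Proofs are collected in the Appendix.

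\section{Imprecise Markov chains and epistemic independence}\label{sec:model}

\subsection{Chains}
A \emph{credal set} on a finite set will always be the convex hull of finitely many rational probability mass functions. As an input to an algorithm, it is given by a list of these.

An \emph{imprecise Markov chain} consists of a finite state space $\X$ and a credal set $\M_x$ on $\X$ for each $x\in\X$. The set $\M_x$ models the next state whenever the present state is $x$, whatever came before. For a gamble, or real function, $g$ on $\X$, let $Tg(x):=\min_{q\in\M_x}\sum_{x'}q(x')g(x')$. If the chain starts in $X_0=x$, then the lower prevision of $g(X_N)$ is $T^Ng(x)$; see \cite[Section~8]{dch2008}.

\subsection{Adding an independent variable}
Let $Y$ take values in a finite set $\Y$, with credal set $\M$. Put $X_0=x$. We call a joint mass function $P$ for $(X_1,\dots,X_N,Y)$ \emph{$(x,N)$-compatible} if, whenever the conditioning event has positive probability,
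\begin{enumerate}
\item[E1.] $P(X_{n+1}=\cdot\mid X_1,\dots,X_n,Y)\in\M_{X_n}$ for $0\le n<N$;
\item[E2.] $P(Y=\cdot\mid X_1,\dots,X_N)\in\M$.
\end{enumerate}
E1 says that $Y$ is irrelevant to the chain, and E2 that the chain is irrelevant to $Y$. The compatible mass functions form a non-empty polytope. Its lower envelope
\[
\lpr_{x,N}(f):=\min\set{E_P(f)}{P\text{ is $(x,N)$-compatible}}
\]
is the \emph{independent natural extension} of the two models \cite{walley1991,dcmz2011}. Events are identified with their indicators. We often use the following consequence of convexity: a conditional mass function that always lies in a given credal set still does so after some of the conditioning variables are averaged out.

There are three familiar alternatives. We can build an imprecise probability tree in which $Y$ is revealed first, or one in which it is revealed last, or we can take the strong product, which allows only mixtures of product laws. For a gamble $f(X_N,Y)$, and with $f_p:=\sum_yp(y)f(\cdot,y)$, they give the respective lower previsions
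\begin{equation}\label{eq:easy}
\min_{p\in\M}\sum_yp(y)\,T^N[f(\cdot,y)](x),\qquad
T^N\bigl[\min_{p\in\M}f_p\bigr](x),\qquad
\min_{p\in\ext\M}T^Nf_p(x).
\end{equation}
Each takes a number of arithmetic operations that is linear in $N$.

\subsection{Credal nets}
A \emph{credal net} is a finite directed acyclic graph with a finite-valued variable at each node, and a credal set for that variable for each value of its parents. Under \emph{epistemic irrelevance}, a joint mass function is compatible if the law of each variable, conditional on any value of all its non-descendants that has positive probability, lies in the appropriate local credal set \cite{cozman2000,debock2017}. Lower and upper probabilities $\lpr$ and $\upr$ are minima and maxima over the compatible mass functions. So are their conditional versions, which we only use for conditioning events of positive lower probability.

A \emph{collider} is a node with at least two parents. In the net
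\begin{equation}\label{eq:net}
X_1\longrightarrow X_2\longrightarrow\dots\longrightarrow X_N\longrightarrow Z\longleftarrow Y,
\end{equation}
let the collider $Z$ be the indicator of an event about $(X_N,Y)$. The conditions at the other nodes are exactly E1 and E2. So $\lpr(Z=1)$ is the lower probability of that event under $\lpr_{x,N}$.

\section{Backwards recursion with sets}\label{sec:sets}

\subsection{Simple chains}
Call a chain \emph{simple} if each state $x$ has a non-empty set of \emph{successors} and is of one of two kinds. In a \emph{chance state}, $\M_x$ contains only the uniform mass function on the successors. In a \emph{free state}, $\M_x$ contains all mass functions on the successors.

Fix a set $A\subseteq\X\times\Y$, called the \emph{alarm}, with sections $A_x:=\set{y}{(x,y)\in A}$. Let $K_N(x)$ be the set of the $Y$-marginals of those $(x,N)$-compatible $P$ for which $P((X_N,Y)\in A)=0$. Since the minimum that defines $\lpr_{x,N}$ is attained,
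\begin{equation}\label{eq:empty}
\lpr_{x,N}((X_N,Y)\in A)>0\iff K_N(x)=\emptyset.
\end{equation}

\begin{proposition}[Recursion for sets]\label{prop:recursion}
In a simple chain, $K_0(x)=\set{p\in\M}{p(A_x)=0}$, and
\[
K_{N+1}(x)=
\begin{cases}
\bigcap_{x'}K_N(x')&\text{if $x$ is a chance state,}\\
\conv\bigcup_{x'}K_N(x')&\text{if $x$ is a free state,}
\end{cases}
\]
where $x'$ ranges over the successors of $x$.
\end{proposition}

\begin{example}[Crossing diagonals]\label{ex:square}
Let $\Y=\{1,2\}\times\{-1,1\}$. Let $p_{j,s}$ give mass $0$ to $(j,s)$, mass $1/2$ to $(j,-s)$, and mass $1/4$ to each of the other two elements. These four mass functions are the corners of a square $\M$. The chain first selects $j$ by chance, and then moves freely to one of the states $(j,1)$ and $(j,-1)$. The alarm is $X_2=Y$.

The sets $K_0$ of the four final states are the corners. The sets $K_1$ of the two free states are the diagonals. These cross in the uniform mass function, so the alarm has lower probability zero. Under the strong product, Eq.~\eqref{eq:easy} gives $1/8$. $\blacklozenge$
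\end{example}

\subsection{Constants}\label{sec:constants}
The example shows how to single out a point of $\M$ that is not a corner. We use this to make any given polytopes available to the recursion.

Let $v_1,\dots,v_m$ be rational points in $[-\lambda,\lambda]^D$, with repetitions allowed and $\lambda>0$ an integer. Let $\Y$ consist of the pairs $(i,s)$ and the triples $(l,j,s)$, where $1\le i\le D$, $1\le l\le m$, $j\in\{1,2\}$ and $s\in\{-1,1\}$. Define an injective affine map $\pi\colon\R^D\times\R^{2m}\to\R^\Y$ by
\[
\pi(v,u)(i,s):=\frac{1-sv(i)/\lambda}{|\Y|},\qquad
\pi(v,u)(l,j,s):=\frac{1-su(l,j)}{|\Y|}.
\]
With $e_{l,j}$ the unit vectors of $\R^{2m}$, each $\pi(v_l,se_{l,j})$ is a mass function. Let $\M$ be the convex hull of these $4m$ mass functions. From now on we identify $v\in\R^D$ with $\pi(v,0)$.

We give the chain the following \emph{auxiliary states}.
\begin{enumerate}[(i)]
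\item Every triple $(l,j,s)$ is an absorbing state, called a \emph{leaf}. The leaves are the only states that belong to $\Y$.
\item The free state $\st d_{l,j}$ has successors $(l,j,1)$ and $(l,j,-1)$.
\item The chance state $\st v_l$ has successors $\st d_{l,1}$ and $\st d_{l,2}$.
\item If a polytope $F$ is given as the convex hull of some of the $v_l$, then the free state $[F]$ has the corresponding $\st v_l$ as its successors.
\end{enumerate}

\begin{proposition}[Constants]\label{prop:constants}
If $A_y=\{y\}$ for every leaf $y$, then $K_N([F])=F$ for all $N\ge3$.
\end{proposition}

The coordinates of the points $v_l$ enter only into $\M$. The transitions do not depend on them.

\subsection{Composition}
Let $Q$ be a box in a Euclidean space, and $W:=Q\times Q\subseteq\R^r$. For relations $U,V\subseteq W$, let
\[
U\circ V:=\set{(\xi,\xi'')}{(\xi,\xi')\in U\text{ and }(\xi',\xi'')\in V\text{ for some }\xi'}.
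\]
Write $U^n$ for the $n$-fold composition of $U$ with itself.

Take $\R^D=(\R\times\R^r)^3$, and number its three blocks modulo $3$. For $\omega\in W$, let $\iota_k(\omega)$ be the vector that has $(1,\omega)$ in block $k$ and zero in the other two blocks. Define the polytopes
\[
\Phi_k:=\set{3\iota_k(\xi,\xi'')-\iota_{k+1}(\xi,\xi')-\iota_{k+2}(\xi',\xi'')}{\xi,\xi',\xi''\in Q}.
\]

\begin{proposition}[Composition Formula]\label{prop:composition}
For all convex, possibly empty, $U,V\subseteq W$,
\[
\iota_kW\cap\conv(\iota_{k+1}U\cup\iota_{k+2}V\cup\Phi_k)=\iota_k(U\circ V).
\]
\end{proposition}

So a chance step followed by a free step composes two relations. The result lies in the same space as the arguments, so the operation can be repeated indefinitely without enlarging $\Y$.

\section{Computations as convex relations}\label{sec:machines}
A \emph{two-stack machine} has finitely many control states and two infinite stacks of bits. In each control state other than the halting state, it either pushes a specified bit on a stack and moves to a specified state, or pops a stack and branches on the bit it finds. It starts in a non-halting state, with its input word on top of the first stack and zeros everywhere else.

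These machines simulate Turing machines with constant slowdown, by keeping one half of the tape on each stack. We fix a universal one with polynomial overhead. For a vector $z$, let $z^+$ be its coordinate-wise positive part. The next statement is a version of the simulations in \cite{koiran1994,siegelmann1995}.

\begin{proposition}\label{prop:machine}
There are a rational $d\times d$ matrix $L$, a coordinate $h$, and a polynomial-time map from words $w$ to rational vectors $z_w$ such that the orbit
\[
z_0:=z_w,\qquad z_{t+1}:=(Lz_t)^+
\]
stays in $[0,2]^d$, and $\tau(w):=\inf\set{t}{z_t(h)\neq0}$ lies between the running time of the universal machine on $w$ and three times that number. In particular, $\tau(w)<\infty$ if and only if the machine halts on $w$.
\end{proposition}

The graph of $z\mapsto(Lz)^+$ is not convex, so we cannot apply the Composition Formula to it. Its convex relaxation, $z'\ge Lz$ and $z'\ge0$, has too many paths. We exclude these by letting each path carry its own linear programming certificate: dual variables $\alpha$, and a running total $\sigma$.

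Write $\mathbf 1$ for the vector of ones. Fix a rational $\epsilon\in(0,1/2]$ such that $\|\epsilon L^{\top}\alpha\|_\infty\le1/2$ for all $\alpha\in[0,2]^d$. Let
\[
Q:=[0,2]^d\times[0,2]^d\times[0,4d],
\]
with elements $\xi=(z,\alpha,\sigma)$. Let $S$ be the polytope of all $(\xi,\xi')\in Q\times Q$ such that
\begin{equation}\label{eq:S}
z'\ge Lz,\qquad z'(h)=0,\qquad \alpha\le\mathbf 1+\epsilon L^{\top}\alpha',\qquad \sigma=\ip{\mathbf 1}{z'}+\epsilon\sigma'.
\end{equation}
An \emph{$S$-path} is a sequence whose consecutive pairs belong to $S$. The boundary conditions are the non-empty polytopes
\[
I_w:=\set{\xi\in Q}{z=z_w,\ \sigma=\ip{\alpha}{Lz_w}},\qquad
O:=\set{\xi\in Q}{\alpha=0,\ \sigma=0}.
\]

\begin{proposition}[Convex simulation]\label{prop:convex}
Let $w$ be any word.
\begin{enumerate}[1.]
\item For $n\ge1$, the relation $S^n$ meets $I_w\times O$ if and only if $\tau(w)>n$.
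\item If $\tau(w)=\infty$, then an infinite $S$-path starts in $I_w$. If $\tau(w)<\infty$, then the $S$-paths that start in $I_w$ have bounded length.
\end{enumerate}
\end{proposition}

\section{The Universality Theorem}\label{sec:universal}
Apply the construction of Section~\ref{sec:constants} to the vertices of the polytopes $\iota_kW$, $\iota_kS$ and $\Phi_k$, for $k=1,2,3$, and of $\iota_1(I_w\times O)$. Only the last of these depends on $w$. It is defined by a fixed number of constraints in a fixed dimension. Its vertices are therefore bounded in number and can be found in polynomial time, and by repeating some of them we obtain a list of fixed length. So $\Y$ and the auxiliary states do not depend on $w$. The credal set does, and we call it $\M_w$.

We complete the chain with the following states, for $k=1,2,3$.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lll}
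state & kind & successors\\\hline
$\st a$ & chance & $\st R_1$, $[\iota_1(I_w\times O)]$\\
$\st R_k$ & free & $\st B_k$, $\st C_k$\\
$\st B_k$ & chance & $[\iota_kS]$, $\st t_3$\\
$\st C_k$ & chance & $[\iota_kW]$, $\st D_k$\\
$\st D_k$ & free & $\st R_{k+1}$, $\st R_{k+2}$, $[\Phi_k]$\\\hline
$\st b$ & chance & $\st G_1$, $[\iota_1(I_w\times O)]$\\
$\st G_k$ & chance & $[\iota_kW]$, $\st H_k$\\
$\st H_k$ & free & $[\iota_{k+1}S]$, $\st G_{k+2}$, $[\Phi_k]$
\end{tabular}
\end{center}
The last five states form a deterministic timer $\st t_3\to\st t_2\to\st t_1\to\st t_0\to\st t_{-1}$, with $\st t_{-1}$ absorbing. The upper half of the table squares a relation in every three steps. The lower half composes it with $S$ in every two steps. Let
\[
A^*:=\set{(x,y)}{x=y,\text{ or $x$ is neither a leaf nor $\st t_0$}}.
\]

Because leaves are absorbing, $X_N=Y$ is the event that the chain has reached $Y$ by time $N$. Marginals of compatible mass functions are compatible, so the lower probability of this event is non-decreasing in $N$. We call its limit the lower probability of \emph{ever reaching} $Y$.

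\begin{theorem}[Universality Theorem]\label{theo:universal}
Consider the fixed chain just described, and an epistemically independent variable $Y$ with credal set $\M_w$. Then for all words $w$:
\begin{enumerate}[1.]
\item if $n\ge0$ and $N=3n+6$, then $\lpr_{\st a,N}((X_N,Y)\in A^*)>0$ if and only if $\tau(w)\le2^n$;
\item $\lim_{N\to\infty}\lpr_{\st b,N}(X_N=Y)>0$ if and only if $\tau(w)<\infty$.
\end{enumerate}
\end{theorem}

This determines the complexity of inference at each kind of horizon.

\begin{theorem}[Complexity of inference]\label{theo:complexity}
For an imprecise Markov chain and one epistemically independent variable $Y$:
\begin{enumerate}[1.]
\item deciding whether an event about $(X_N,Y)$ has positive lower probability is EXPTIME-complete if $N$ is written in unary, and 2-EXPTIME-complete if $N$ is written in binary;
\item it is undecidable whether the lower probability of ever reaching $Y$ is positive.
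\end{enumerate}
Each statement remains true for a fixed chain, initial state, set $\Y$ and event.
\end{theorem}

The contrast with Eq.~\eqref{eq:easy} shows that the difficulty lies in imposing both directions of irrelevance at once. Either direction alone gives an imprecise probability tree. For the products considered here, the order of difficulty surmised in \cite{dcm2012} is reversed.

\section{Consequences for credal nets}\label{sec:nets}

\subsection{Exact inference}
To \emph{subdivide} an arc is to replace it by a directed path of length two through a new node. A class of graphs that is closed under subdivision restricts the shape of a net but not the lengths of its paths. Chains, trees and polytrees are examples.

\begin{theorem}[Dichotomy Theorem]\label{theo:dichotomy}
Let $\mathcal G$ be a class of directed acyclic graphs that is closed under subdivision. For credal nets under epistemic irrelevance whose graph is known to be in $\mathcal G$, consider the problem of deciding whether the lower probability of a value of a given node exceeds a given rational number.
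\begin{enumerate}[1.]
\item If no graph in $\mathcal G$ has a collider, the problem can be solved in polynomial time.
\item Otherwise it is EXPTIME-complete, even for threshold zero and state spaces whose size is bounded by an absolute constant.
\end{enumerate}
\end{theorem}

By the time hierarchy theorem, no polynomial-time algorithm exists in the second case. That case includes the class of all graphs, the polytrees, and already the paths \eqref{eq:net}.

There is also a consequence for trees. Delete $Z$ from \eqref{eq:net}, and give $X_1$ and $Y$ a common parent with a single value. The result is a tree in which inference about \emph{two} nodes is EXPTIME-hard. So the algorithm of \cite{dchaz2010}, which treats one target node, has no efficient extension to pairs of targets.

\subsection{Approximate updating}
The positive lower probabilities in Theorem~\ref{theo:universal} may be extremely small, so one might hope that approximation is easy. After a single observation it is not.

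\begin{theorem}[Hardness of approximate updating]\label{theo:updating}
Fix a rational $\eta\in(0,1)$. Consider nets with graph \eqref{eq:net}, state spaces whose size is bounded by a suitable absolute constant, and $\lpr(Z=1)>0$. For a given value $\star$ of $X_1$, it is PSPACE-hard to distinguish between
\[
\upr(X_1=\star\mid Z=1)=1\qquad\text{and}\qquad\upr(X_1=\star\mid Z=1)\le\eta.
\]
\end{theorem}

Unless $\mathrm P=\mathrm{PSPACE}$, no polynomial-time algorithm therefore achieves any fixed approximation ratio, or any fixed additive error below $1/2$. Under strong independence, these nets have a fully polynomial-time approximation scheme \cite{maua2012}. The question in \cite[Section~1]{maua2013} thus has a negative answer.

\section{An uncomputable lower probability}\label{sec:two}
At infinite horizon we can do without observations. We repeat the experiment of Theorem~\ref{theo:universal}.2 indefinitely, by making $Y$ a chain as well.

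Both chains start in $\st b$, and each returns there with probability $1/2$ at every step. Let $\delta_x$ be the mass function concentrated in $x$. The first chain has state space $\X$, and credal set $\frac12\delta_{\st b}+\frac12\M_x$ in state $x$. The second has state space $\Y\cup\{\st b\}$. Its credal set is $\frac12\delta_{\st b}+\frac12\M_w$ in state $\st b$, and $\{\frac12\delta_{\st b}+\frac12\delta_y\}$ in state $y\in\Y$.

Let $\lpr_N$ be the lower probability for the credal net made up of the two unconnected paths $X_1\to\dots\to X_N$ and $Y_1\to\dots\to Y_N$. So each chain obeys its local models conditional on its own past and on the whole path of the other. Let $E_N$ be the event that, after some joint visit to $\st b$, the chains meet again by time $N$, before either has returned to $\st b$.

\begin{theorem}\label{theo:two}
The limit of $\lpr_N(E_N)$ as $N\to\infty$ is one if $\tau(w)<\infty$, and zero otherwise. Hence no algorithm computes this limit from the local models with an error smaller than $1/2$.
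\end{theorem}

Events that depend on the paths of two processes can also encode probabilistic automata, whose values are known to be inapproximable \cite{condon1989,madani2003}. That is a different mechanism. Whether some input keeps a probabilistic automaton out of a set of states with probability one depends only on supports, and a subset construction decides it. The corresponding question is the one that is undecidable here.

\section{Additional Remarks}
The crossing diagonals of Example~\ref{ex:square} are essential. Suppose the chain is simple and the extreme points $p_j$ of $\M$ are linearly independent, as for a binary $Y$ or a linear-vacuous mixture. By E2, a compatible $P$ can be written as $\sum_j\mu_j\otimes p_j$, with non-negative measures $\mu_j$ on the paths. For a simple chain, E1 is a system of homogeneous linear equations for each $P(\cdot,y)$. By linear independence each $\mu_j$ satisfies the same system. So $P$ belongs to the strong product, and Eq.~\eqref{eq:easy} applies.

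Our state spaces are bounded but large, and we have not found the smallest $\Y$ for which inference is undecidable. Our local models also contain zero probabilities. Finally, none of our theorems excludes efficient additive approximation of unconditional lower previsions at a finite horizon.

\appendix
\section{Proofs of main results}

\begin{proof}[Proof of Proposition~\ref{prop:recursion}]
The expression for $K_0$ is the definition. Let $P$ be $(x,N+1)$-compatible, with alarm probability zero and $Y$-marginal $p$. If $P(X_1=x')>0$, then the conditional law of $(X_2,\dots,X_{N+1},Y)$ given $X_1=x'$ is $(x',N)$-compatible and has alarm probability zero. Its $Y$-marginal $p_{x'}$ therefore belongs to $K_N(x')$, and $p$ is a convex combination of these $p_{x'}$. If $x$ is a chance state, then by E1 the variable $X_1$ is uniform on the successors and independent of $Y$. Hence $p_{x'}=p$ for every successor. This proves one inclusion in both cases.

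Conversely, write $p=\sum_{x'}c_{x'}p_{x'}$ as a convex combination with $p_{x'}\in K_N(x')$. In a chance state, take uniform weights and $p_{x'}=p$. Define $P$ by letting $X_1=x'$ with probability $c_{x'}$, and then drawing the other variables from a mass function that witnesses $p_{x'}\in K_N(x')$. Then $P$ has $Y$-marginal $p$ and alarm probability zero. It inherits E2, and E1 for $n\ge1$. For $n=0$, E1 is automatic in a free state. In a chance state it holds because $X_1$ is uniform and independent of $Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:constants}]
Among the generators of $\M$, only $\pi(v_l,se_{l,j})$ vanishes in the leaf $y=(l,j,s)$. So $K_N(y)$ consists of this one point for every $N$. For $N\ge1$, Proposition~\ref{prop:recursion} gives $K_N(\st d_{l,j})=\set{\pi(v_l,ce_{l,j})}{|c|\le1}$. The segments for $j=1$ and $j=2$ meet only in $\pi(v_l,0)$, since $\pi$ is injective. Hence $K_N(\st v_l)=\{v_l\}$ for $N\ge2$, and one more step gives the result.
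\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:composition}]
Since the three sets are convex, each point of their convex hull has the form
\[
c_1\iota_{k+1}(u)+c_2\iota_{k+2}(v)+c_3\bigl[3\iota_k(\xi,\xi'')-\iota_{k+1}(\xi,\xi')-\iota_{k+2}(\xi',\xi'')\bigr],
\]
with $u\in U$, $v\in V$ and convex weights $c_1,c_2,c_3$. The term of an empty set is omitted, and its weight is zero.

Suppose this point lies in $\iota_kW$. The first coordinates of the three blocks give $3c_3=1$, $c_1=c_3$ and $c_2=c_3$. The other coordinates of blocks $k+1$ and $k+2$ then give $u=(\xi,\xi')$ and $v=(\xi',\xi'')$. So the point is $\iota_k(\xi,\xi'')$, with $(\xi,\xi'')\in U\circ V$. Conversely, these choices with weights $1/3$ produce every point of $\iota_k(U\circ V)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:machine}]
Encode a stack $b_1b_2\dots$, with $b_1$ on top, by $s=\sum_i2b_i3^{-i}$. Then $s\in[0,1/3]$ if $b_1=0$, and $s\in[2/3,1]$ if $b_1=1$. Give each control state a block $(c,s_1,s_2)$ of three coordinates. A configuration is represented by putting $c=1$ and the two stack codes in the block of the current state, and zero everywhere else. This defines $z_w$.

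At each iteration, the block of a control state is replaced by the sum of the triples that are sent to it. The halting block sends its contents to itself, and $h$ is its first coordinate. We describe the instructions for the first stack; those for the second are symmetrical.

A state that pushes the bit $b$ sends $(c,(s_1+2bc)/3,s_2)$ to its successor. A state that pops uses three iterations and three extra blocks of its own. The first extra block receives
\[
\bigl(c,\,s_1,\,s_2,\,(3s_1-c)^+,\,(3s_1-2c)^+\bigr).
\]
In terms of the entries of this block, let $\beta$ be the fourth entry minus the fifth, $r_1:=3s_1-2\beta$ and $r_2:=s_2$. If $c=1$, then $\beta$ is the top bit and $r_1,r_2\in[0,1]$ are the new stack codes. At the next iteration, the other two extra blocks receive
\[
\bigl(\beta,(r_1-c+\beta)^+,(r_2-c+\beta)^+\bigr)\quad\text{and}\quad
\bigl(c-\beta,(r_1-\beta)^+,(r_2-\beta)^+\bigr).
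\]
If $\beta=1$, the first of these is $(1,r_1,r_2)$ and the second is zero. If $\beta=0$, it is the other way round. They send their contents to the successor states for the bits $1$ and $0$, respectively.

Zero blocks produce only zero blocks. Along the orbit, each new coordinate lies in $[0,2]$ and is the positive part of a fixed rational linear function of the old coordinates. Each instruction takes one or three iterations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
Let $\gamma(\xi):=\sigma-\ip{\alpha}{Lz}$. This function is bounded on $Q$, and it vanishes on $I_w$ and on $O$. For $(\xi,\xi')\in S$, the last constraint in \eqref{eq:S} gives
\begin{equation}\label{eq:gap}
\gamma(\xi)-\epsilon\gamma(\xi')
=\ip{\alpha}{z'-Lz}+\ip{\mathbf 1+\epsilon L^{\top}\alpha'-\alpha}{z'}.
\end{equation}
All four vectors on the right are non-negative, so this expression is non-negative. In each coordinate, the multipliers $\alpha$ and $\mathbf 1+\epsilon L^{\top}\alpha'-\alpha$ add up to at least $1/2$. If \eqref{eq:gap} vanishes, then in each coordinate one of $z'-Lz$ and $z'$ must therefore be zero. This means that $z'=(Lz)^+$.

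Along any $S$-path $\xi_0,\dots,\xi_n$ with $\xi_0\in I_w$ we have
\[
\sum_{t=0}^{n-1}\epsilon^t[\gamma(\xi_t)-\epsilon\gamma(\xi_{t+1})]=-\epsilon^n\gamma(\xi_n).
\]
If $\xi_n\in O$, every term vanishes, so the $z$-components are the true orbit. The constraint $z'(h)=0$ then gives $\tau(w)>n$. For an infinite path, the right-hand side tends to zero. Again every term vanishes, and $\tau(w)=\infty$.

Conversely, suppose $\tau(w)>n$, and let $z_0,\dots,z_n$ be the orbit. Put $\alpha_n:=0$ and $\sigma_n:=0$. Going backwards, let $\sigma_t:=\ip{\mathbf 1}{z_{t+1}}+\epsilon\sigma_{t+1}$ and
\[
\alpha_t(i):=
\begin{cases}
1+\epsilon(L^{\top}\alpha_{t+1})(i)&\text{if $(Lz_t)(i)>0$,}\\
0&\text{otherwise.}
\end{cases}
\]
By induction, $\alpha_t\in[0,3/2]^d$ and $\sigma_t\in[0,4d]$. We obtain an $S$-path that ends in $O$, and along which \eqref{eq:gap} vanishes at every step. Hence $\gamma(\xi_0)=\epsilon^n\gamma(\xi_n)=0$, so $\xi_0\in I_w$. This proves the first statement.

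Since $S$ and $I_w$ are compact, a diagonal argument shows that an infinite $S$-path starts in $I_w$ if and only if arbitrarily long finite ones do. The second statement follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:universal}]
We use Propositions~\ref{prop:recursion} and~\ref{prop:constants} throughout.

For the first statement, the alarm is $A^*$. Then $K_0(\st t_0)=\M$, and $K_0$ is empty in all other states that are not leaves. Consequently $K_N([F])$ is empty for $N<3$, and equals $F$ for $N\ge3$. The set $K_N(\st t_3)$ is $\M$ for $N=3$ and empty otherwise. So $K_N(\st B_k)$ is $\iota_kS$ for $N=4$ and empty otherwise. We claim that
\begin{equation}\label{eq:squaring}
K_N(\st R_k)=
\begin{cases}
\iota_k(S^{2^n})&\text{if $N=3n+5$ for some $n\ge0$,}\\
\emptyset&\text{otherwise.}
\end{cases}
\end{equation}
This holds for $N\le2$, because $K_0$ and $K_1$ are empty in $\st B_k$ and $\st C_k$. For $N\ge3$, the set $K_N(\st R_k)$ is the convex hull of $K_{N-1}(\st B_k)$ and
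\[
K_{N-1}(\st C_k)=K_{N-2}([\iota_kW])\cap\conv\bigl(K_{N-3}(\st R_{k+1})\cup K_{N-3}(\st R_{k+2})\cup K_{N-3}([\Phi_k])\bigr).
\]
If $N-3=3n+5$ with $n\ge0$, then the induction hypothesis and Proposition~\ref{prop:composition} show that the latter set is $\iota_k(S^{2^n}\circ S^{2^n})$. For all other $N$ it is included in $\iota_kW\cap\Phi_k=\emptyset$. Together with the expression for $K_{N-1}(\st B_k)$, this proves \eqref{eq:squaring}. Therefore
\[
K_{3n+6}(\st a)=\iota_1\bigl(S^{2^n}\cap(I_w\times O)\bigr).
\]
Now apply Eq.~\eqref{eq:empty} and Proposition~\ref{prop:convex}.1.

For the second statement, the alarm is $\set{(x,y)}{x=y}$. Now $K_0(x)=\M$ unless $x$ is a leaf. Hence $K_1\subseteq K_0$ in every state, and since the recursion is monotone, the sets $K_N(x)$ decrease with $N$. In particular, $K_N([F])\supseteq F$ for all $N$. We have
\begin{equation}\label{eq:G}
K_{N+2}(\st G_k)=K_{N+1}([\iota_kW])\cap\conv\bigl(K_N([\iota_{k+1}S])\cup K_N(\st G_{k+2})\cup K_N([\Phi_k])\bigr).
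\end{equation}

Suppose $\tau(w)=\infty$. Let $\Gamma$ be the set of all $(\xi,\xi')\in W$ such that an infinite $S$-path starts in $\xi$. It is convex, and $S\circ\Gamma=\Gamma$. For $N=0,1$ we have $\iota_k\Gamma\subseteq\M=K_N(\st G_k)$. By \eqref{eq:G} and Proposition~\ref{prop:composition}, the inclusion $\iota_k\Gamma\subseteq K_N(\st G_k)$ extends to all $N$. By Proposition~\ref{prop:convex}.2, $\Gamma$ meets $I_w\times O$. So no $K_N(\st b)$ is empty, and all the lower probabilities are zero.

Suppose $\tau(w)<\infty$. We have $K_4(\st G_k)\subseteq\iota_kW$. By \eqref{eq:G}, Proposition~\ref{prop:composition} and induction, $K_{2n+4}(\st G_k)\subseteq\iota_k(S^n\circ W)$ for all $n\ge1$. For large $n$, Proposition~\ref{prop:convex}.2 shows that $S^n\circ W$ does not meet $I_w\times O$. Then $K_{2n+5}(\st b)$ is empty, and the limit is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:complexity}]
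After multiplying by the probability of the conditioning event, each instance of E1 or E2 says that a vector of marginal probabilities is a non-negative combination of given mass functions. A lower probability is therefore the value of a linear programme whose size is polynomial in $|\X|^N$, $N$ and the size of the local models. Linear programming takes polynomial time \cite{schrijver1986}, which gives both upper bounds.

For a language in EXPTIME, take a machine that halts in exponential time on its members and runs forever on other words. Given an instance, universality provides in polynomial time a word $w$ and a polynomially bounded $n$ such that $\tau(w)\le2^n$ for members and $\tau(w)=\infty$ for non-members. For a language in 2-EXPTIME the same holds with an exponentially bounded $n$, so that $3n+6$ has polynomially many binary digits. Theorem~\ref{theo:universal}.1 gives both lower bounds. Theorem~\ref{theo:universal}.2 reduces the halting problem to the remaining question.
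\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:dichotomy}]
Without colliders, the ancestors of the target node form a directed path. Under any compatible mass function, each variable on this path obeys its local model conditional on its predecessors. Backwards recursion along the path therefore yields a lower bound, in polynomial time. Select a minimising mass function for each node on the path and each value of its parent, and arbitrary local mass functions elsewhere. The resulting Bayesian net is compatible and attains the bound.

In general, the problem is a linear programme of exponential size, as in the previous proof. For hardness, fix a graph in $\mathcal G$ with a node $Z$ that has distinct parents $u$ and $v$. Subdivide $u\to Z$ by nodes $X_1,\dots,X_N$, and $v\to Z$ by a node $Y$. Give every original node other than $Z$ a single value. As the graph is acyclic, neither $u$ nor $v$ descends from $Z$. So the descendant relations among the $X_n$, $Y$ and $Z$ are those of \eqref{eq:net}. Let $Z$ indicate $A^*$, and apply Theorem~\ref{theo:complexity} with the fixed chain.
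\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:updating}]
We reduce from the following PSPACE-complete problem \cite{travers2006,fearnley2015}. Given natural numbers $a_{i,0}$, $a_{i,1}$ and $t$ in binary, and quantifiers $\mathsf Q_i\in\{\exists,\forall\}$, decide whether
\[
\mathsf Q_1b_1\in\{0,1\}\ \dots\ \mathsf Q_nb_n\in\{0,1\}\colon\quad\sum_{i=1}^na_{i,b_i}=t.
\]
Let $B:=1+t+\sum_{i,b}a_{i,b}$. Put $\Sigma_n:=\{0\}$ and $\Sigma_{i-1}:=\set{s\in\mathbb Z}{\mathsf Q_ib\ (s-a_{i,b}\in\Sigma_i)}$. These sets are included in $[0,B]$, and the instance is true if and only if $t\in\Sigma_0$.

\emph{The chain.} In this proof, $Q:=[0,B]\times[0,B^2]$. We represent a number $s$ by the point $\hat s:=(s,s^2)$. The affine map $\theta_a(u,v):=(u-a,v-2au+a^2)$ subtracts $a$ from the number represented. The maps $(u,v)\mapsto(u/2,v/4)$ and $(u,v)\mapsto(2u,4v)$ halve and double it. Call these last two maps, $\theta_1$ and the identity \emph{elementary}.

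We obtain $\theta_{2^j}$ by halving $j$ times, applying $\theta_1$, and doubling $j$ times. Using binary expansions and padding with the identity, we write each $\theta_a$, for $a=a_{i,b}$, as a composition $\phi_J\circ\dots\circ\phi_1$ of the same polynomial number $J\ge1$ of elementary maps, with $\phi_1$ applied first. If $a\le s\le B$, the successive images of $\hat s$ stay in $Q$.

A \emph{link} for an elementary map $\phi$, in block $k$, is a chance state with two successors. One is $[\iota_kW]$. The other is a free state whose successors are $[\iota_{k+1}(W\cap\operatorname{graph}\phi)]$, $[\Phi_k]$, and a continuation state in block $k+2$. By Proposition~\ref{prop:composition}, the link turns a convex set $\iota_{k+2}(V\times Q)$ at the continuation, with $V\subseteq Q$, into $\iota_k((Q\cap\phi^{-1}V)\times Q)$.

Layer $i$ begins with a state that is free if $\mathsf Q_i=\exists$, and a chance state if $\mathsf Q_i=\forall$. Its two successors begin the sequences of $J$ links for $\theta_{a_{i,0}}$ and $\theta_{a_{i,1}}$. Both sequences continue to the beginning of layer $i+1$, and they arrive in the same block. Layer $n+1$ is the state $[\iota_k(\{\hat0\}\times Q)]$, for the appropriate $k$. The initial state is a chance state. Its successors are $[\iota_1(\{\hat t\}\times Q)]$ and the beginning of layer $1$, in block $1$.

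The horizon is $N=n(2J+1)+4$, which leaves at least three steps after every state $[F]$. The alarm is $X_N=Y$. We have used a bounded number of constant polytopes, each with a bounded number of vertices. So $\Y$ and the set of auxiliary states have bounded size. At any given time, at most two other states can be reached. Each variable of the corresponding net thus needs only a bounded number of values. Let $\Delta$ be the lower probability of the alarm.

\emph{True instances.} By backwards induction, the set $K$ at the beginning of layer $i$ includes $\iota_k(\{\hat s\}\times Q)$ for every $s\in\Sigma_{i-1}$. If $t\in\Sigma_0$, the set at the initial state is therefore non-empty, and $\Delta=0$.

\emph{False instances.} For integer $s$, let $\ell_s(u,v):=v-2su+s^2$ and $V_s:=\set{\xi\in Q}{\ell_s(\xi)\ge1}$. Direct calculation gives $\ell_{s-a}(\theta_a\xi)=\ell_s(\xi)$. Moreover $\hat s\notin V_s$, and $\hat0\in V_s$ whenever $s\neq0$.

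We label the situations of the chain's event tree as required in Lemma~\ref{lem:error} below. The beginning of layer $1$ gets the label $\iota_1(V_t\times Q)$. Suppose a situation at the beginning of layer $i\le n$ has the label $\iota_k(V_s\times Q)$, with $s\notin\Sigma_{i-1}$. Call its branch $b$ \emph{losing} if $s-a_{i,b}\notin\Sigma_i$. If $\mathsf Q_i=\exists$, both branches are losing. If $\mathsf Q_i=\forall$, at least one is. All situations in a branch that is not losing get the label $\M$. In a losing branch, with $a=a_{i,b}$, label the $j$-th link with the image, in its block, of
\[
\set{\xi\in Q}{\ell_{s-a}(\phi_J\circ\dots\circ\phi_j(\xi))\ge1}\times Q.
\]
For $j=1$ this set is $V_s\times Q$. Label the beginning of the next layer with the image of $V_{s-a}\times Q$. In layer $n+1$ this label includes the constant polytope, since $s-a\neq0$ there.

The remaining auxiliary situations get their sets $K$, and the free state of each remaining link gets the convex hull of its children's labels. The root gets the empty set, which is allowed because $\hat t\notin V_t$. The inclusions required by the lemma hold at the links by Proposition~\ref{prop:composition}, and elsewhere by construction. All labels have descriptions of polynomial size. Hence $\Delta\ge\Delta_0$, where $\Delta_0:=2^{-q}$ and $q$ is a fixed polynomial in the size of the instance.

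\emph{The observation.} Let $\rho:=\eta\Delta_0/2$. Put one precise step in front of the chain, and increase $N$ by one. With probability $\rho$, $X_1$ is a new absorbing state $\star$, and otherwise it is the old initial state. Let $Z=1$ if $X_N=\star$ or $X_N=Y$, and $Z=0$ otherwise. Then $\lpr(Z=1)\ge\rho$.

Conditional on $X_1\neq\star$, a compatible law is compatible for the old chain. Every law of the latter kind arises in this way: use the same $Y$-marginal when $X_1=\star$. Therefore
\[
\upr(X_1=\star\mid Z=1)=\frac{\rho}{\rho+(1-\rho)\Delta}.
\]
This is $1$ for a true instance, and at most $\eta$ for a false one.
\end{proof}

\begin{lemma}\label{lem:error}
Let $\Y$ have bounded size. Consider a simple chain whose chance states have two successors, and the tree of its possible paths from $x$ up to time $N$. Suppose each situation $e$ in this tree is labelled with a polytope $F_e\subseteq\M$, such that $F_e$ includes
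\begin{enumerate}[(i)]
\item the set $K_0$ of its last state, if $e$ is terminal;
\item otherwise, the intersection or the convex hull of its children's labels, according as its last state is a chance state or a free state.
\end{enumerate}
If $\M$ and all labels have descriptions of at most $\beta$ bits, and the root has the empty label, then the alarm has lower probability at least $2^{-(N+1)\operatorname{poly}(\beta)}$.
\end{lemma}

\begin{proof}
We treat absorbing states as free. Let $d(p,F)$ be the distance in the maximum norm, with $d(p,\emptyset):=1$. For mass functions $p$ and convex sets $F$ of mass functions, $d(p,F)$ is at most $1$, convex in $p$, and non-increasing in $F$. There is a constant $1\le\kappa\le2^{\operatorname{poly}(\beta)}$ such that
\begin{equation}\label{eq:hoffman}
d(p,F\cap F')\le\kappa\,[d(p,F)+d(p,F')]
\end{equation}
whenever $F$ and $F'$ are labels, $\M$, or faces of the simplex. Indeed, if $F\cap F'\neq\emptyset$, Hoffman's theorem \cite{hoffman1952} bounds the distance to this polytope by a constant times the largest violation of its defining inequalities. That constant is at most the dimension times the largest absolute entry of an inverse of a non-singular submatrix of the constraint matrix \cite[Section~10.4]{schrijver1986}, which Cramer's rule bounds by $2^{\operatorname{poly}(\beta)}$. If $F$ and $F'$ are non-empty and disjoint, their distance is the positive value of a linear programme of polynomial size, so it is at least $2^{-\operatorname{poly}(\beta)}$. If one of them is empty, \eqref{eq:hoffman} is trivial.

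Fix a compatible $P$. In a situation $e$ of positive probability, let $p_e$ be the conditional law of $Y$, and $r_e$ the conditional probability of the alarm. We claim that $d(p_e,F_e)\le(2\kappa)^{n+1}r_e$ when $n$ steps remain.

If $e$ is terminal, with last state $x'$, then $p_e\in\M$, and $p_e$ is within distance $r_e$ of the face $\set{p}{p(A_{x'})=0}$ of the simplex. Eq.~\eqref{eq:hoffman} gives the claim. In a free state, $p_e$ and $r_e$ are averages, with the same weights, of their values in the children. The claim then follows from the convexity and monotonicity of $d$. In a chance state with children $e'$ and $e''$, we have $p_{e'}=p_{e''}=p_e$ and $r_{e'}+r_{e''}=2r_e$, and the claim follows from \eqref{eq:hoffman}. At the root it says that $1\le(2\kappa)^{N+1}P((X_N,Y)\in A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:two}]
In the chain of Section~\ref{sec:universal}, $\st b$ is not a successor of any state. So each of the two new chains moves to $\st b$ with conditional probability exactly $1/2$, given its own past and the whole path of the other.

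Suppose $\tau(w)=\infty$, and fix $N$. By Theorem~\ref{theo:universal}, the original chain has a $(\st b,N)$-compatible law under which it does not reach $Y$. Take independent copies $(X^m,Y^m)$ of this law, for $m=0,\dots,N-1$. Use further independent fair coins to decide at which positive times each new chain visits $\st b$. If the latest visit of the first chain up to time $n$ was at $m<n$, put $X_n:=X^m_{n-m}$. If the latest visit of the second chain up to time $n$ was at $m<n$, put $Y_n:=Y^m$. After a joint visit both chains use the same copy, so $E_N$ has probability zero.

We check compatibility. Condition on all the $Y^m$, on the coins of the second chain, and on $X_1,\dots,X_n$. By E1 for the copy in use, the law of $X_{n+1}$ lies in $\frac12\delta_{\st b}+\frac12\M_{X_n}$. Next, condition on all the $X^m$, on the coins of the first chain, and on $Y_1,\dots,Y_n$. If $Y_n=\st b$, then $Y^n$ has not yet been used, and by E2 its law lies in $\M_w$. If $Y_n\neq\st b$, the next step depends only on a fresh coin. Averaging out the additional information gives the required conditions. Hence $\lpr_N(E_N)=0$.

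Now suppose $\tau(w)<\infty$. Choose $n_0\ge1$ such that $\Delta:=\lpr_{\st b,n_0}(X_{n_0}=Y)>0$ for the original chain. Let $P$ be compatible for the two new chains. Consider a window of times $m,\dots,m+n_0$ within $1,\dots,N$, and a joint history $H$ up to time $m-1$ that has positive probability. Let $C$ be the event that both chains are in $\st b$ at time $m$, and neither is at any later time in the window. By the first paragraph, applied to each chain in turn, $P(C\mid H)=4^{-(n_0+1)}$. On $C$, the variables $Y_{m+1},\dots,Y_{m+n_0}$ have a common value $Y$.

We claim that the law of $(X_{m+1},\dots,X_{m+n_0},Y)$, given $H\cap C$, is $(\st b,n_0)$-compatible for the original chain. For E1, let $m\le n<m+n_0$. Condition on the whole second path and on $X_1,\dots,X_n$, consistently with $H\cap C$. The probability that the first chain avoids $\st b$ at times $n+2,\dots,m+n_0$ does not depend on $X_{n+1}$. Further conditioning on $C$ therefore has the same effect on $X_{n+1}$ as conditioning on $X_{n+1}\neq\st b$, and this gives a law in $\M_{X_n}$. For E2, condition on the whole first path and on $Y_1,\dots,Y_m$. The same argument gives a law in $\M_w$ for $Y_{m+1}$. Averaging proves the claim.

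So, given any joint history before a window, the chains realise $E_N$ within that window with probability at least $c:=4^{-(n_0+1)}\Delta>0$. Using disjoint windows, we find that
\[
\lpr_N(E_N)\ge1-(1-c)^{\lfloor N/(n_0+1)\rfloor},
\]
which tends to one. An approximation of the limit with an error smaller than $1/2$ would therefore decide whether $\tau(w)$ is finite.
\end{proof}

\begin{thebibliography}{99}
\bibitem{aumann1995} R.~J. Aumann and M.~Maschler. \emph{Repeated Games with Incomplete Information}. MIT Press, Cambridge, MA, 1995.
\bibitem{babichenko2020} Y.~Babichenko, I.~Talgam-Cohen, and K.~Zabarnyi. Bayesian persuasion under ex ante and ex post constraints. arXiv:2012.03272, 2020.
\bibitem{balaji2019} N.~Balaji, S.~Kiefer, P.~Novotn\'y, G.~A. P\'erez, and M.~Shirmohammadi. On the complexity of value iteration. In \emph{Proceedings of ICALP}, 2019.
\bibitem{condon1989} A.~Condon and R.~J. Lipton. On the complexity of space bounded interactive proofs. In \emph{Proceedings of FOCS}, pages 462--467, 1989.
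\bibitem{cozman2000} F.~G. Cozman. Credal networks. \emph{Artificial Intelligence}, 120:199--233, 2000.
\bibitem{debock2017} J.~De Bock. Credal networks under epistemic irrelevance. \emph{International Journal of Approximate Reasoning}, 85:107--138, 2017.
\bibitem{dch2008} G.~de Cooman and F.~Hermans. Imprecise probability trees: Bridging two theories of imprecise probability. \emph{Artificial Intelligence}, 172:1400--1427, 2008.
\bibitem{dchaz2010} G.~de Cooman, F.~Hermans, A.~Antonucci, and M.~Zaffalon. Epistemic irrelevance in credal nets: the case of imprecise Markov trees. \emph{International Journal of Approximate Reasoning}, 51:1029--1052, 2010.
\bibitem{dcm2012} G.~de Cooman and E.~Miranda. Irrelevant and independent natural extension for sets of desirable gambles. \emph{Journal of Artificial Intelligence Research}, 45:601--640, 2012.
\bibitem{dcmz2011} G.~de Cooman, E.~Miranda, and M.~Zaffalon. Independent natural extension. \emph{Artificial Intelligence}, 175:1911--1950, 2011.
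\bibitem{fearnley2015} J.~Fearnley and M.~Jurdzi\'nski. Reachability in two-clock timed automata is PSPACE-complete. \emph{Information and Computation}, 243:26--36, 2015.
\bibitem{hoffman1952} A.~J. Hoffman. On approximate solutions of systems of linear inequalities. \emph{Journal of Research of the National Bureau of Standards}, 49:263--265, 1952.
\bibitem{koiran1994} P.~Koiran, M.~Cosnard, and M.~Garzon. Computability with low-dimensional dynamical systems. \emph{Theoretical Computer Science}, 132:113--128, 1994.
\bibitem{krak2019} T.~Krak, N.~T'Joens, and J.~De Bock. Hitting times and probabilities for imprecise Markov chains. arXiv:1905.08781, 2019.
\bibitem{madani2003} O.~Madani, S.~Hanks, and A.~Condon. On the undecidability of probabilistic planning and related stochastic optimization problems. \emph{Artificial Intelligence}, 147:5--34, 2003.
\bibitem{maua2013} D.~D. Mau\'a, C.~P. de Campos, A.~Benavoli, and A.~Antonucci. On the complexity of strong and epistemic credal networks. In \emph{Proceedings of UAI}, 2013. arXiv:1309.6845.
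\bibitem{maua2014} D.~D. Mau\'a, C.~P. de Campos, A.~Benavoli, and A.~Antonucci. Probabilistic inference in credal networks: new complexity results. \emph{Journal of Artificial Intelligence Research}, 50:603--637, 2014.
\bibitem{maua2012} D.~D. Mau\'a, C.~P. de Campos, and M.~Zaffalon. Updating credal networks is approximable in polynomial time. \emph{International Journal of Approximate Reasoning}, 53:1183--1199, 2012.
\bibitem{savitch1970} W.~J. Savitch. Relationships between nondeterministic and deterministic tape complexities. \emph{Journal of Computer and System Sciences}, 4:177--192, 1970.
\bibitem{schrijver1986} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, Chichester, 1986.
\bibitem{siegelmann1995} H.~T. Siegelmann and E.~D. Sontag. On the computational power of neural nets. \emph{Journal of Computer and System Sciences}, 50:132--150, 1995.
\bibitem{travers2006} S.~Travers. The complexity of membership problems for circuits over sets of integers. \emph{Theoretical Computer Science}, 369:211--229, 2006.
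\bibitem{walley1991} P.~Walley. \emph{Statistical Reasoning with Imprecise Probabilities}. Chapman and Hall, London, 1991.
\end{thebibliography}

\end{document}
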